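# Nonlinear Stability of FLRW Universes in $f(T)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $f(T)$ gravity coupled to a scalar field, with no symmetry assumption and no truncation in the amplitude of perturbations. On spacelike level sets of $T$, the antisymmetric field equations state that a complex orthonormal triad is divergence-free. When this triad is real, the remaining equations close on the metric and the scalar field. We prove a global energy estimate for them about FLRW universes that approach de Sitter expansion, provided the scalar mass satisfies $m^2>2H_*^2$, where $H_*$ is the limiting Hubble rate. As a result, closed FLRW universes with sections $\mathbb{RP}^3$, or any other nontrivial quotient of $SU(2)$, are nonlinearly stable to the future. Every nearby solution stays close, is future geodesically complete, and is determined by two tensor polarizations and the scalar field. For flat FLRW we construct exact solutions with the same free data, for all future time, on comoving balls of any radius.

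## 1 Introduction

Teleparallel gravity attributes gravitation to the torsion of the flat connection defined by a tetrad. A Lagrangian linear in the torsion scalar $T$ reproduces general relativity (GR). A nonlinear function $f(T)$ can drive accelerated expansion [1]. It also breaks local Lorentz invariance, so six more components of the tetrad enter the field equations.

Hamiltonian analyses find five degrees of freedom on generic branches [2, 3], most recently where $T$ varies along the initial slice [4]. Izumi and Ong [5] computed the quadratic action about the flat Friedmann–Lemaître–Robertson–Walker (FLRW) solution and found none of the three extra ones. They concluded that only a nonlinear analysis could decide stability.

Later work has remained perturbative. Golovnev and Koivisto [6] refined the linear theory and observed that rotated tetrads can be physically inequivalent. An extra mode appears in the quartic action about Minkowski space [7], but not in the cubic scalar action about FLRW [8] or in the quadratic action about Bianchi I [9]. The closest result to ours is that of Bahamonde et al. [10], who showed that spatial curvature makes all linear perturbations determined without adding a propagating mode. These results are usually read as evidence of strong coupling, and there are also concerns about the uniqueness of evolution [11]. None of them shows whether a solution that starts near FLRW stays near it.

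We answer this question for closed universes that approach de Sitter expansion. Theorem 1 shows that they are nonlinearly stable and that no extra degree of freedom appears in their neighborhood. For the flat background of [5], Theorem 2 gives exact solutions, global in time, with the full set of tensor and matter data. It is an existence theorem on arbitrarily large comoving balls, and we do not claim stability of the flat diagonal tetrad.

Several ingredients come from elsewhere. The closed background tetrad is that of Ferraro and Fiorini [12], and the complex triad is the self-dual one of Ashtekar [13]. Real divergence-free triads are equivalent to generalized Killing spinors, whose deformations on the sphere are studied in [14]. The metric equations are of cuscuton type [15]. Our estimates borrow the corrected scalar energy of Ringström [16] and the use of elliptic gauges from Andersson and Moncrief [17].

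Section 2 reviews the theory and reduces it exactly to a $3+1$ system. In Section 3 we decompose the perturbations, treat each sector, and prove the theorems. Section 4 discusses their scope.

## 2 From the Tetrad Action to Divergence-Free Triads

We use the conventions of [5], with signature $(-,+,+,+)$. For a tetrad $e_A$ with metric $\mathbf g$,

$$
S=\int\!\sqrt{-\mathbf g}\,\Big[f(T)-\tfrac12(\partial\phi)^2-V(\phi)\Big],\qquad
R^{(4)}=-T-2\,\mathrm{Div}\,\mathcal T,\qquad \mathcal T=\eta^{AB}(\mathrm{Div}\,e_A)\,e_B . \tag{2.1}
$$

Here Div is the spacetime divergence, $f$ and $V$ are smooth, and GR is $f=-T/16\pi G$. Define

$$
p=-f'(T),\qquad U=-f-pT,\qquad \mathcal G=U-pT=2Tf'-f .
$$

The first variation of the gravitational action equals that of

$$
S_p=\int\!\sqrt{-\mathbf g}\,\big[\,pR^{(4)}-U-2\,\mathcal T(p)\big], \tag{2.2}
$$

with $p$ and $U$ held fixed as functions on spacetime. Under a Lorentz variation $\delta e_A=\lambda_{AB}e^B$, the terms without derivatives of $\lambda$ cancel. This leaves $\delta S_p=-2\int\sqrt{-\mathbf g}\;e^A(p)\,e^B(\lambda_{AB})$, so the antisymmetric field equations are

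$$
\mathrm{Div}\big(e_A(p)\,e_B-e_B(p)\,e_A\big)=0. \tag{2.3}
$$

Now let $T=T(t)$ be constant on the leaves of a spacelike foliation. Denote the unit normal, lapse, shift and induced metric by $n,N,X,h$, and put $D_t=\partial_t-\mathcal L_X$. The vectors

$$Z_{AB}=\mathbf g(n,e_A)\,e_B-\mathbf g(n,e_B)\,e_A$$

are tangent to the leaves, and (2.3) becomes

$$
\dot p\;\mathrm{div}_h\,\mathsf E_a=0,\qquad \mathsf E_a=Z_{a0}+\tfrac i2\epsilon_{abc}Z_{bc}. \tag{2.4}
$$

If $e_0=n$, then $\mathsf E_a=e_a$. A Lorentz transformation acts on $\mathsf E_a$ through the isomorphism $SO^+(1,3)\cong SO(3,\mathbb C)$. Tetrads therefore correspond to complex $h$-orthonormal triads, and the triad is real exactly when $e_0=n$.

A Lorentz transformation $\Lambda(t)$ that is constant on each leaf changes $\mathcal T$ by a combination of the $Z_{AB}/N$ with coefficients depending only on $t$. It leaves $S_p$ unchanged, and it leaves $T$ unchanged when the $\mathsf E_a$ are divergence-free. It thus maps such solutions to solutions.

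Suppose the triad is real and divergence-free. Once (2.3) holds, it suffices to consider variations that keep $e_0=n$. For these, the last term of (2.2) is $2\dot pK/N$, and it cancels the divergence in the Gauss–Codazzi formula. Hence

$$
S_p=\int N\sqrt h\,\big[p(K_{ij}K^{ij}-K^2+R)-U\big],\qquad T=K^2-K_{ij}K^{ij}-R,
$$

where $R$ is the scalar curvature of $h$. With $\Theta_{\mu\nu}$ the scalar stress tensor, the metric equations are

$$
2p\,G_{\mu\nu}+U\mathbf g_{\mu\nu}+\frac{2\dot p}{N}(K_{\mu\nu}-Kh_{\mu\nu})=\Theta_{\mu\nu}. \tag{2.5}
$$

In $3+1$ form we obtain the evolution equations

$$
\begin{aligned}
D_th_{ij}&=2NK_{ij},\qquad D_t\phi=N\Pi,\qquad D_t\Pi=\mathrm{div}(N\nabla\phi)-NK\Pi-NV',\\
D_tK^i{}_j&=\nabla^i\nabla_jN-NR^i{}_j-\Big(NK+\frac{\dot p}{p}\Big)K^i{}_j+\frac N{2p}\big(\nabla^i\phi\nabla_j\phi+(U+V)\delta^i_j\big),
\end{aligned} \tag{2.6}
$$

and, with $\rho=\frac12\Pi^2+\frac12|\nabla\phi|^2+V$, the constraints

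$$
\begin{aligned}
\mathcal A&:=2pR-\rho-\mathcal G(T)=0,\qquad \mathcal B:=K^2-K_{ij}K^{ij}-R-T=0,\\
\mathcal M_i&:=2p(\nabla^jK_{ij}-\nabla_iK)-\Pi\nabla_i\phi=0 .
\end{aligned}\tag{2.7}
$$

The usual Hamiltonian constraint is $\mathcal H=\mathcal A+p\mathcal B$.

We call (2.6)–(2.7) the *metric system*. Any solution of it whose leaves carry real divergence-free orthonormal triads solves $f(T)$ gravity. Conversely, an $f(T)$ solution with $\dot p\ne0$ has divergence-free triads, and it solves the metric system if they are real.

We will need the propagation of the constraints under (2.6), for arbitrary $N$, $X$ and $T(t)$. The difference of the two sides of (2.5) then has components $\mathcal H$, $\mathcal M_i$ and $\mathcal Hh_{ij}$. By the Bianchi identity and $\dot U=-\dot pT$, its divergence has zero spatial part and normal part $\dot p\,\mathcal B/N$. Therefore

$$
D_t\mathcal H=-2NK\mathcal H+N^{-1}\mathrm{div}(N^2\mathcal M)-\dot p\,\mathcal B,\qquad
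D_t\mathcal M=-NK\mathcal M+N\nabla\mathcal H+2\mathcal H\nabla N. \tag{2.8}
$$

Direct differentiation gives $D_t\mathcal A=2N^{-1}\mathrm{div}(N^2\mathcal M)+\mathcal N$, where

$$
\begin{aligned}
\mathcal N={}&4p(K^{ij}-Kh^{ij})\nabla_i\nabla_jN+2\Pi\nabla\phi\cdot\nabla N+\dot T\,\mathcal D\\
&+N\big[\mathrm{div}(\Pi\nabla\phi)-K^{ij}(4pR_{ij}-\nabla_i\phi\nabla_j\phi)+K\Pi^2\big],
\end{aligned}\tag{2.9}
$$

and $\mathcal D=-f'-2(T+R)f''$. The lapse equation is $\mathcal N=0$.

## 3 $f(T)$ Gravity and Its Nonlinear Cosmological Perturbation

Let $(\Sigma,\gamma)$ be a flat torus ($\kappa=0$), or the quotient $\Gamma\backslash SU(2)$ of the unit sphere by a nontrivial finite subgroup ($\kappa=1$). In both cases $\Sigma$ has an orthonormal frame of Killing fields $\xi_a$ with $\mathrm{curl}\,\xi_a=2\kappa\xi_a$.

The quotient removes the lowest nonconstant harmonics of the sphere, so its first nonzero Laplace eigenvalue is at least $8$. Hence, for either $\kappa$, the operator $-\Delta-3\kappa$ is positive on functions of zero mean, and every conformal Killing field is Killing.

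The background has tetrad $(\partial_t,\ \xi_a/a)$ and scalar field $\phi_0(t)$ for $t\ge t_0$. Write $H=\dot a/a$, so that $T_0=6H^2-6\kappa/a^2$ and $\mathcal D_0=-f'-12H^2f''$. The background equations include

$$
\frac{12\kappa p_0}{a^2}=\tfrac12\dot\phi_0^2+V(\phi_0)+\mathcal G(T_0),\qquad
a^2\dot T_0\mathcal D_0=24\kappa p_0H-3Ha^2\dot\phi_0^2 . \tag{3.1}
$$

We assume:

- **(H1)** $H$, $p_0$ and $|\mathcal D_0|$ are bounded below by a positive constant.
- **(H2)** $H\to H_*$ and $(\phi_0,\dot\phi_0)\to0$ as $t\to\infty$, where $V'(0)=0$ and $m^2:=V''(0)>2H_*^2$.

For example, take $f=-(T+bT^2)/16\pi G$ with $b>0$, and $V=V_*+\frac12m^2\phi^2$ with $V_*>0$ and $m$ large enough. Then (H1) and (H2) hold for the expanding solutions near the de Sitter point.

By (H2), the characteristic exponents of $\ddot\phi+3H_*\dot\phi+m^2\phi=0$ have real part below $-H_*$. Together with (3.1), this gives, for all small $\delta>0$,

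$$
\phi_0,\ \dot\phi_0=O(a^{-1-\delta}),\qquad H-H_*,\ \dot H,\ \dot T_0=O(a^{-2}). \tag{3.2}
$$

### 3.1 Decomposition of Degrees of Freedom and Gauge Fixing

Define the perturbation $u=(g-\gamma,k,\chi,\varpi,\theta)$ by

$$
h=a^2g,\quad K_{ij}=Hh_{ij}+ak_{ij},\quad \phi=\phi_0+\chi,\quad \Pi=\dot\phi_0+\varpi,\quad T=T_0+\theta/a^2 .
$$

From now on, covariant derivatives, traces and curvatures refer to $g$.

We fix the spatial coordinates and the labels of the leaves by

$$
g=(1+\zeta)\gamma+g^{TT},\qquad \int\zeta\,d\mu_\gamma=0, \tag{3.3}
$$

where $TT$ means transverse and traceless with respect to $\gamma$. York's decomposition [18] gives $k=k^{TT}+\mathbb LY+\mu\gamma$, with $\mathbb L$ the conformal Killing operator of $\gamma$. Both $Y$ and the shift are taken $L^2$-orthogonal to the Killing fields. We split $u$ into

$$
\text{free data }\ v=(g^{TT},k^{TT},\chi,\varpi),\qquad \text{constrained data }\ w=(\zeta,\theta,\mu,Y).
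$$

Any data close enough to the background can be brought to the form (3.3) by the implicit function theorem. Indeed, an infinitesimal diffeomorphism and a relabeling change $g$ by $\mathcal L_Y\gamma-2H\,\delta t\,\gamma$. These variations span a complement of the tensors allowed by (3.3).

Let $\partial_a=\mathcal L_{\xi_a}$, and let $\partial^\alpha$ denote words in these derivatives. They commute with every operator built from $\gamma$. The Sobolev space $W^j$ has norm $\|\cdot\|_j^2=\sum_{|\alpha|\le j}\|\partial^\alpha\cdot\|^2_{L^2(\gamma)}$. The norm of a perturbation at *level* $j$ is

$$
|u|_j=\|g-\gamma\|_{j+1}+\|k\|_j+|\theta|+a^\delta\big(\|\chi\|_{j+1}+a\|\chi\|_j+a\|\varpi\|_j\big),
$$

and similarly for $v$ and $w$.

We fix $s\ge20$, with no attempt at optimality, and assume $|u|_s$ small. All the constructions below work equally at the levels $4\le j\le s$. Put

$$
\omega=a^{-\delta}|u|_s .
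$$

We write $O_j(x)$ for a field whose $W^j$ norm is at most $Cx$. Constants depend on the background, but not on $t$ unless written $C(t)$. We use the standard Sobolev product and commutator estimates without comment.

### 3.2 Scalar and Vector Perturbations

The constraints (2.7) are equivalent to

$$
R=6\kappa+r,\qquad r:=\frac1{2p}\Big[\tfrac12|\nabla\chi|^2+a^2\big(\tfrac12\Pi^2+V+\mathcal G(T)\big)\Big]-6\kappa, \tag{3.4}
$$

$$
4H\,\mathrm{tr}\,k=a^{-1}\big(\theta+r+|k|^2-(\mathrm{tr}\,k)^2\big), \tag{3.5}
$$

$$
\mathrm{div}\,k-\nabla\mathrm{tr}\,k-\frac{a\Pi}{2p}\nabla\chi=\mathcal J, \tag{3.6}
$$

together with $\mathcal J=0$. For the moment we allow $\mathcal J$ to be any Killing one-form of $\gamma$. From (3.1) and (3.2),

$$
r=-\frac{\mathcal D_0}{2p_0}\theta+O_s(\omega),\qquad \mathrm{tr}\,k=O_s(a^{-1}|u|_s). \tag{3.7}
$$

At $u=0$, the derivative of (3.4)–(3.6) with respect to $w$ is triangular. Its diagonal blocks are

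$$
(\zeta,\theta)\mapsto 2(-\Delta-3\kappa)\zeta+\frac{\mathcal D_0}{2p_0}\theta,\qquad \mu\mapsto12H\mu,\qquad Y\mapsto\mathrm{div}\,\mathbb LY .
$$

These are isomorphisms onto $W^{s-1}$, $W^s$, and $W^{s-1}$ modulo Killing forms, uniformly in $t$. In the weighted norm, the derivatives of the nonlinear terms are also bounded uniformly in $t$. The implicit function theorem therefore gives smooth maps $u(t,v)$ and $\mathcal J(t,v)$ on a ball of radius independent of $t$. The linearized constraints do not contain the $TT$ fields, so

$$
|w|_s\le C\big(|(\chi,\varpi)|_s+|v|_s^2\big). \tag{3.8}
$$

The remaining condition $\mathcal J=0$ consists of at most six equations of quadratic order. They express the vanishing of total momentum, as in GR on a compact space [19]. They admit data with no symmetry. For instance, take $\chi=\varpi=0$, any small $g^{TT}$, and $k$ a constant multiple of $g$. Then (3.4) determines $(\zeta,\theta)$, (3.5) determines the multiple, and (3.6) holds with $\mathcal J=0$.

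Next we determine $N$, $X$ and $\sigma:=a^2(\dot T-\dot T_0)$. The lapse equation becomes

$$
-8pH\Delta N+\frac{4p}a(k^{ij}-g^{ij}\mathrm{tr}\,k)\nabla_i\nabla_jN+2\Pi\nabla\chi\cdot\nabla N+cN+(a^2\dot T_0+\sigma)\mathcal D=0, \tag{3.9}
$$

where

$$
c=\mathrm{div}(\Pi\nabla\chi)-H(4pR-|\nabla\chi|^2)-a^{-1}k^{ij}(4pR_{ij}-\nabla_i\chi\nabla_j\chi)+a^2K\Pi^2 .
$$

The metric evolves by

$$
\partial_tg=\frac{2N}ak+2H(N-1)g+\mathcal L_Xg. \tag{3.10}
$$

To preserve (3.3), the $\gamma$-tracefree part of the right side must be transverse, and its $\gamma$-trace must integrate to zero.

These two conditions and (3.9) form a linear system for $(N-1,X,\sigma)$. At $u=0$ it is again triangular:

- The mean of $N-1$ has coefficient $6H$.
- The rest of $N-1$ is acted on by $8p_0H(-\Delta-3\kappa)+3Ha^2\dot\phi_0^2>0$.
- The number $\sigma$ has coefficient $\mathcal D_0$.
- The shift is acted on by $\mathrm{div}\,\mathbb L$.

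The system is thus uniformly invertible for small $u$.

Its sources are $k/a=O_s(\omega)$ and $c+a^2\dot T_0\mathcal D$. By (3.1), (3.4) and (3.7), the second source is a spatial constant of size $O(|u|_s)$ plus $O_{s-1}(\omega)$. Since $\mathcal D=\mathcal D_0+O_{s-1}(\omega)$, that constant is absorbed by $\sigma$. We conclude that

$$
N-1=O_{s+1}(\omega),\qquad X=O_{s+1}(\omega),\qquad |\sigma|\le C|u|_s . \tag{3.11}
$$

The scalar and vector parts of the metric are therefore fixed by the free data, and the lapse and shift perturbations decay at an integrable rate. With these choices, (2.6) and $\dot\theta=\sigma+2H\theta$ define a vector field $F(t,u)$. In the next two subsections, time derivatives are taken along $\partial_t+F$ at a smooth point $u=u(t,v)$.

### 3.3 Matter Perturbation

Let $\chi_\alpha=\partial^\alpha\chi$ and $\varpi_\alpha=\partial^\alpha\varpi$, with $|\alpha|\le s$. Equations (3.2), (3.7) and (3.11) give

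$$
D_t\chi_\alpha=N\varpi_\alpha+F_\chi,\qquad
D_t\varpi_\alpha=a^{-2}\mathrm{div}(N\nabla\chi_\alpha)-3H_*\varpi_\alpha-m^2\chi_\alpha+F_\varpi,
$$

where

$$a^\delta\|F_\chi\|_1+a^{1+\delta}\big(\|F_\chi\|_0+\|F_\varpi\|_0\big)\le C\omega .$$

Besides commutators, the errors are $(N-1)\dot\phi_0$, $(NK-3H)\Pi$, $(H-H_*)\varpi$, $(N-1)V'$ and $V'(\phi)-V'(\phi_0)-m^2\chi$.

Because $m^2>2H_*^2$, we can choose $\beta\in(1,2)$ with $(\beta-1)m^2>\beta H_*^2$. Define

$$
\mathcal E_m=a^{2+2\delta}\sum_{|\alpha|\le s}\int\Big[\varpi_\alpha^2+a^{-2}|\nabla\chi_\alpha|^2+2\beta H_*\chi_\alpha\varpi_\alpha+(m^2+\beta H_*^2)\chi_\alpha^2\Big]d\mu_g .
$$

This is equivalent to $|(\chi,\varpi)|_s^2$, since $m^2+\beta H_*^2>\beta^2H_*^2$. After an integration by parts, and up to $O(\omega|u|_s)$, its derivative is

$$
\begin{aligned}
-2H_*a^{2+2\delta}\sum_\alpha\int\Big[&(2-\beta-\delta)\varpi_\alpha^2+(\beta-\delta)a^{-2}|\nabla\chi_\alpha|^2-2\delta\beta H_*\chi_\alpha\varpi_\alpha\\
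&+\big((\beta-1)m^2-\beta H_*^2-\delta(m^2+\beta H_*^2)\big)\chi_\alpha^2\Big]d\mu_g .
\end{aligned}
$$

We now fix $\delta$ small enough that the bracket is nonnegative. Then

$$
\dot{\mathcal E}_m\le C\omega|u|_s . \tag{3.12}
$$

### 3.4 Tensor Perturbation

Subtracting the background from (2.6) gives

$$
D_tk=a^{-1}\big[\nabla\nabla N-N(\mathrm{Ric}-2\kappa g)\big]-2Hk+O_s(\omega). \tag{3.13}
$$

In mixed components, the remainder is

$$
\frac N{2pa}\nabla^i\chi\nabla_j\chi-\Big(3H(N-1)+\frac Na\mathrm{tr}\,k+\frac{\dot p}p\Big)k^i{}_j+\Xi\,\delta^i_j,
$$

$$
\Xi=aN\Big(\frac{U+V}{2p}-\frac{U_0+V(\phi_0)}{2p_0}\Big)+a(N-1)\Big(\dot H+H\frac{\dot p_0}{p_0}\Big)-aH\Big(\frac{\dot p}p-\frac{\dot p_0}{p_0}\Big)-NH\,\mathrm{tr}\,k .
$$

Lowering the index adds $(D_tg_{il})k^l{}_j$. Each term is $O_s(\omega)$ by (3.2), (3.7) and (3.11).

A direct estimate of (3.10) and (3.13) would lose a derivative, because $\nabla\nabla N$, $\mathrm{Ric}$ and $\mathcal L_Xg$ are all of top order. The constraints remove this loss.

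For $|\alpha|=s$, put $(b,l,N_\alpha,X_\alpha)=\partial^\alpha(g,k,N,X)$. Define

$$
\mathcal R_{ij}(b)=\tfrac12\big(\nabla^m\nabla_ib_{mj}+\nabla^m\nabla_jb_{mi}-\Delta b_{ij}-\nabla_i\nabla_j\mathrm{tr}\,b\big),\qquad \mathcal P(b)=\mathcal R(b)-\tfrac12g\,\mathrm{tr}\,\mathcal R(b).
$$

Differentiating (3.10), (3.13), (3.6) and (3.4) gives

$$
\begin{aligned}
D_tb&=2a^{-1}Nl+\mathcal L_{X_\alpha}g+O_1(\omega),\\
D_tl&=a^{-1}\big[\nabla\nabla N_\alpha-N\mathcal R(b)\big]-2Hl+O_0(\omega),\\
\mathrm{div}\,l-\nabla\mathrm{tr}\,l&=O_0(|u|_s),\qquad \mathrm{tr}\,\mathcal R(b)=O_0(|u|_s).
\end{aligned}\tag{3.14}
$$

The expressions in the last line are one derivative better than their individual terms. Moreover, $\mathrm{div}\,\mathcal P(b)=O_0(|u|_s)$, because its third derivatives cancel.

Consider

$$
Q_\alpha=\int\Big[|l|^2-(\mathrm{tr}\,l)^2+\tfrac14\big(|\nabla b|^2-2|\mathrm{div}\,b|^2+2\,\mathrm{div}\,b\cdot\nabla\mathrm{tr}\,b-|\nabla\mathrm{tr}\,b|^2\big)\Big]d\mu_g .
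$$

Up to terms bounded by $C\omega|u|_s$, the gradient part has derivative $\int\mathcal P(b)\cdot D_tb$, and the rest has derivative $2\int(l-g\,\mathrm{tr}\,l)\cdot D_tl$. The terms in $l\cdot\mathcal R(b)$ cancel, leaving

$$
\begin{aligned}
\dot Q_\alpha={}&a^{-1}\!\int\big[N\,\mathrm{tr}\,l\;\mathrm{tr}\,\mathcal R(b)-2(\mathrm{div}\,l-\nabla\mathrm{tr}\,l)\cdot\nabla N_\alpha\big]-2\!\int X_\alpha\cdot\mathrm{div}\,\mathcal P(b)\\
&-4H\!\int\big[|l|^2-(\mathrm{tr}\,l)^2\big]+O(\omega|u|_s).
\end{aligned}\tag{3.15}
$$

The first line is $O(\omega|u|_s)$ by (3.11) and (3.14). In the second line, (3.7) gives

$$\|\mathrm{tr}\,l\|_0\le Ca^{-1}|u|_s+C|u|_s\|k\|_s .$$

We take the total energy to be

$$
\mathcal E(t,v)=\sum_{|\alpha|=s}Q_\alpha+\|g-\gamma\|_s^2+\|k\|_{s-1}^2+A\,\mathcal E_m .
$$

By (3.10) and (3.13), the two middle terms have derivative $-4H\|k\|^2_{s-1}+O(\omega|u|_s)$. The total damping controls $\|k\|_s^2$, so it absorbs the term $C|u|_s^2\|k\|_s^2$ coming from $(\mathrm{tr}\,l)^2$.

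At $g=\gamma$ and on $TT$ tensors, $Q_\alpha=\int(|l|^2+\frac14|\nabla b|^2)$. By (3.8), the other contributions to the Hessian of $\mathcal E$ at $v=0$ are controlled by the matter norm. For a large constant $A$, this Hessian is therefore uniformly positive. On a ball of radius independent of $t$, it follows that $\mathcal E$ is convex in $v$, that $\mathcal E$ is equivalent to $|v|_s^2$, and that

$$
(\partial_t+F)\,\mathcal E\le Ca^{-\delta}\mathcal E . \tag{3.16}
$$

### 3.5 Global Evolution

It remains to construct solutions. Let $\widehat F(t,v)$ be the free-data part of $F(t,u(t,v))$. It is a smooth map from level $s$ to level $s-1$. We first show that the reduced equation $\dot v=\widehat F$ implies the metric system when $\mathcal J=0$ initially.

At $u(t,v)$ we have $\mathcal A=\mathcal B=\mathcal N=0$ and $\mathcal M=2p\mathcal J/a$. By (2.8) and (2.9), the derivatives of all the constraints along $\partial_t+F$ are bounded in $W^s$ by $C(t)|\mathcal J|$.

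Along the reduced flow, $\dot u-F$ satisfies the gauge conditions and has no free-data part. It therefore points in the $w$ directions, where the linearized constraints are invertible. Hence

$$
|\dot u-F|_s\le C(t)|\mathcal J|,\qquad |\dot{\mathcal J}|\le C(t)|\mathcal J|. \tag{3.17}
$$

So $\mathcal J=0$ is preserved, and then $\dot u=F$.

Now add a viscosity $\nu>0$:

$$
\dot v=\widehat F(t,v)+\nu\sum_a\partial_a^2v . \tag{3.18}
$$

The heat semigroup preserves $TT$ tensors and gains one derivative with an integrable singularity. By Duhamel's formula, (3.18) has a solution for as long as $v$ stays in the ball.

All our constructions commute with the flows of the $\xi_a$. In particular $\partial_a\widehat F=d\widehat F[\partial_av]$. Iterating this identity shows that $\widehat F$ also loses only one derivative at higher levels, so the solution is smooth after the initial time.

These flows rotate the frame $\xi_a$ by constant orthogonal matrices, so they leave $\mathcal E$ invariant. Differentiating this invariance twice and using convexity gives

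$$
d\mathcal E[\partial_a^2v]=-d^2\mathcal E[\partial_av,\partial_av]\le0 .
$$

Thus the viscosity cannot increase the energy.

Start with $\mathcal J=0$ at a time $t_1\ge t_0$, and fix $t_2>t_1$. Since $\mathcal J$ is smooth at level $s-2$, the viscosity adds at most $C(t_2)\nu$ to $|\dot{\mathcal J}|$. Hence $|\mathcal J|\le C(t_2)\nu$ on $[t_1,t_2]$. Combining (3.16) and (3.17), and using $\int^\infty a^{-\delta}dt<\infty$, we get

$$
\mathcal E(t)\le C\,\mathcal E(t_1)+C(t_2)\,\nu .
$$

For small data and small $\nu$, the solution therefore stays in the ball up to $t_2$.

Let $\nu\to0$ and $t_2\to\infty$. By Arzelà–Ascoli and a diagonal argument, a subsequence converges at level $s-1$, locally uniformly in time. The limit solves the reduced equation with $\mathcal J=0$, and it inherits the bound at level $s$.

For uniqueness, apply $\partial^\alpha$ with $|\alpha|=s-1$ to the difference of two solutions. The result again has the form (3.14), with errors bounded by $C(t)|u_1-u_2|_{s-1}$. This holds because $w,N,X,\sigma$ are Lipschitz functions of $v$ at level $s-1$, while both solutions are bounded at level $s$. The computations of Sections 3.3 and 3.4 and Gronwall's inequality then give $u_1=u_2$.

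Finally, consider a future-directed causal geodesic with tangent $\ell$, and let $W=-\mathbf g(\ell,n)$. Since $K_{ij}$ is positive definite, the geodesic equation gives

$$\frac{d\ln W}{dt}\le|\nabla N|_h\le \frac Ca .$$

So $W$ is bounded, and the affine length $\int N\,dt/W$ is infinite. Also $\partial_tg=O_s(\omega)$ is integrable in time. We have proved the following.

> **Proposition.** Assume (H1) and (H2), with $\kappa=0$ or $1$. Let $v(t_1)$ be free data with $\mathcal J=0$ and $\varepsilon=|v(t_1)|_s$ sufficiently small. Then the metric system has a unique small solution in the gauge (3.3) for all $t\ge t_1$. It satisfies $|u(t)|_s\le C\varepsilon$ and (3.11), the metric $g(t)$ converges in $W^s$, and spacetime is future causally geodesically complete.

### 3.6 Pseudoscalar, Pseudovector and Boost Perturbations: Closed Sections

We now solve for the six Lorentz components when $\kappa=1$. Every complex $g$-orthonormal triad near $\xi_a$ has the form

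$$
E_a=(\gamma^{-1}g)^{-1/2}\,e^{\lambda\times}\xi_a ,
$$

with $\lambda$ a small complex vector field. The real part of $\lambda$ contains the pseudoscalar and pseudovector of [5], and its imaginary part is the boost. A constant $SO(3,\mathbb C)$ rotation makes $\lambda$ orthogonal to the $\xi_a$ in $L^2$.

We must find the zeros of

$$
\Psi(\lambda,g)=\frac{d\mu_g}{d\mu_\gamma}\sum_a(\mathrm{div}_gE_a)\,E_a .
$$

The three-dimensional version of the identity in (2.1) expresses $\mathrm{div}_\gamma\Psi$ through $R$ and a quadratic form in first derivatives of the triad. By analyticity, this also holds for complex triads. Hence $\Psi$ is a smooth map from $W^s\times W^{s+1}$ to

$$
\mathcal Y=\{Y\in W^{s-1}:\ \mathrm{div}_\gamma Y\in W^{s-1}\}.
$$

At a divergence-free triad, the identity $\mathrm{div}(\lambda\times E_a)=E_a\cdot\mathrm{curl}\,\lambda-\lambda\cdot\mathrm{curl}\,E_a$ gives

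$$
d_\lambda\Psi[\lambda]=\mathrm{curl}\,\lambda-\mathsf n\lambda,\qquad \mathsf n_{ab}=E_b\cdot\mathrm{curl}\,E_a . \tag{3.19}
$$

On our background, $\mathsf n=2$. On gradients, $\mathrm{curl}-2$ acts as $-2$, and the gradient part of an element of $\mathcal Y$ lies in $W^s$. On transverse fields, the spectrum of curl lies in $\{\pm2,\pm3,\dots\}$, and the eigenspace of $2$ is spanned by the $\xi_a$. So (3.19) is an isomorphism from $W^s$ to $\mathcal Y$ on the orthogonal complements of the $\xi_a$.

The implicit function theorem gives a unique small $\lambda(g)$ in this complement with $\Psi=\sum_bc_b\xi_b$ for some constants $c_b$. Since $\int\mathrm{div}_gE_a\,d\mu_g=0$,

$$\sum_bc_b\int g(\xi_b,E_a)\,d\mu_\gamma=0 .$$

The matrix here is close to a multiple of the identity, so $c_b=0$. The complex conjugate of $\lambda(g)$ solves the same problem, so $\lambda(g)$ is real.

Thus every metric near $\gamma$ has a real divergence-free triad $E_a(g)$, depending smoothly on $g$. *Every* nearby complex divergence-free triad is a constant rotation of it. By Section 2, each solution in the Proposition solves $f(T)$ gravity, with $e_0=n$ and $e_a=E_a(g)/a$.

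Conversely, take any $f(T)$ solution close to the background on a time interval where $f''(T_0)\dot T_0\neq0$. Its torsion scalar has a timelike gradient, so its level sets are spacelike graphs over $\Sigma$, and $\dot p\ne0$. By (2.4), its complex triad is divergence-free. It is therefore real after a transformation $\Lambda(t)$.

This solution then obeys the metric system. After gauge fixing, its data on a leaf are $u(t,v)$ with $v$ small and $\mathcal J=0$, and the Proposition continues it for all time.

The same argument gives uniqueness. Suppose another $C^{12}$ continuation agrees with ours up to a leaf on which $f''(T)\dot T\neq0$. Its level sets of $T$ foliate a neighborhood of that compact leaf, and there it too obeys the metric system. The uniqueness estimate, applied at a lower level to allow for the gauge change, shows that the two agree beyond the leaf.

Lastly, (3.1) shows that $a^2\dot T_0$ has a nonzero limit, while $a^2(\dot T-\dot T_0)=O(\varepsilon)$. So if $\dot T_0$ never vanishes, neither does $\dot T$. We arrive at our main result.

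> **Theorem 1.** Let $\kappa=1$, assume (H1) and (H2), and suppose $f''(T_0)\dot T_0\ne0$ on an interval $[t_0,t_0']$. Take any solution of $f(T)$ gravity on $[t_0,t_0']\times\Sigma$ whose tetrad and scalar field are within a sufficiently small distance $\varepsilon$ of the background in $C^{s+6}$.
>
> 1. It has a future causally geodesically complete development from a level set of $T$.
> 2. In the gauge (3.3), and after a transformation $\Lambda(t)$, its tetrad is $(n,E_a/a)$, with $|u|_s+\|E_a-\xi_a\|_s\le C\varepsilon$ for all later times. The fields $g$ and $E_a$ converge, $N\to1$, and $K^i{}_j\to H_*\delta^i_j$.
> 3. The development is unique, up to diffeomorphisms and $\Lambda(t)$, as long as $f''(T)\dot T\neq0$. This holds forever if $f''(T_0)\dot T_0$ never vanishes and $f''(6H_*^2)\neq0$.
> 4. The development is determined by the free data $(g^{TT},k^{TT},\chi,\varpi)$. All small free data with $\mathcal J=0$ give such a solution.

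### 3.7 Pseudoscalar and Pseudovector Perturbations: Flat Sections

For the diagonal flat tetrad, $\mathsf n=0$, and (3.19) annihilates gradients. This is why the pseudoscalar is absent from the quadratic action of [5]. An arbitrarily small twist removes the degeneracy.

In cylindrical coordinates $(\varrho,\psi,z)$ on $\mathbb R^3$, let $\vartheta=2\arctan(q\varrho)$ with $q>0$, and define

$$
E_3=\sin\vartheta\,\hat\psi+\cos\vartheta\,\hat z,\qquad
E_1+iE_2=e^{i(\psi-qz)}\big(\hat\varrho+i\cos\vartheta\,\hat\psi-i\sin\vartheta\,\hat z\big). \tag{3.20}
$$

This triad is orthonormal. Its Cartesian components are smooth, since they are rational in $x,y$ apart from the factor $e^{-iqz}$, with denominator $1+q^2\varrho^2$. Clearly $\mathrm{div}\,E_3=0$, and

$$
\mathrm{div}(E_1+iE_2)=e^{i(\psi-qz)}\Big(\frac{1-\cos\vartheta}\varrho-q\sin\vartheta\Big)=0 .
$$

It therefore gives an exact tetrad for the same flat FLRW solution.

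Fix a ball $B$. Up to $O(q^2)$ on $B$,

$$
E_1=(1,\,qz,\,2qy),\qquad E_2=(-qz,\,1,\,-2qx),\qquad E_3=(-2qy,\,2qx,\,1).
$$

Hence $\mathsf n=q\,\mathrm{diag}(1,1,4)+O(q^2)$, which is positive definite for small $q$.

We show that (3.19) now has a bounded right inverse $\mathcal Y(B)\to W^s(B)$. By [20], there is a linear operator $\mathcal S$, bounded from $W^{j-1}(B)$ to $W^j(B)$ for every $j$, such that $\mathrm{curl}\,\mathcal Sy=y$ whenever $\mathrm{div}\,y=0$. Given $Y\in\mathcal Y(B)$ and a divergence-free $y\in W^{s-1}(B)$, solve the elliptic problem

$$
\mathrm{div}(\mathsf n\nabla\tau)=-\mathrm{div}(Y+\mathsf n\mathcal Sy),\qquad \tau|_{\partial B}=0,
$$

for $\tau\in W^{s+1}(B)$. The map $y\mapsto Y+\mathsf n\mathcal Sy+\mathsf n\nabla\tau$ takes values in divergence-free fields. Since $\mathsf n/q$ is uniformly elliptic, its Lipschitz constant is $O(q)$. At its fixed point, $\lambda=\mathcal Sy+\nabla\tau$ satisfies $\mathrm{curl}\,\lambda-\mathsf n\lambda=Y$.

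The implicit function theorem, with (3.20) in place of $\xi_a$, now gives a real divergence-free triad $E_a(g)$ on $B$ for every $g$ close enough to $\gamma$. The Proposition keeps $g(t)$ close to $\gamma$ for all time. By Section 2, we obtain the following.

> **Theorem 2.** Let $\kappa=0$, assume (H1) and (H2), and let $B$ be a ball of any radius in the universal cover of $\Sigma$. For every sufficiently small $q>0$ there is an $\varepsilon>0$ with the following property. Every solution in the Proposition with $|v(t_0)|_s\le\varepsilon$ is an exact solution of $f(T)$ gravity on $[t_0,\infty)\times B$. Its tetrad is $(n,E_a/a)$, with $\|E_a-\xi_a\|_{W^s(B)}\le C_Bq$ for all $t\ge t_0$.

Since $1/a$ and $X$ are integrable in time, $B$ can be chosen to contain every event after $t_0$ that an observer at its center will ever see.

## 4 Discussion

We have carried out, for closed universes, the nonlinear stability analysis that [5] called for. Near these universes, the exact solutions of $f(T)$ gravity carry two tensor polarizations and the matter field. The six Lorentz components are determined by the metric on each leaf, and small perturbations remain small forever. This upgrades the linear result of [10] to the full equations and to all future times. Near flat FLRW, the same free data generate exact solutions on comoving regions of any size.

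Our count does not contradict the five degrees of freedom found in [2–4], where $T$ varies along the initial slice. We use compact slices of constant $T$, on which the lapse and triad equations are elliptic problems. On a tilted slice, their spatial derivatives look like time derivatives, as for the instantaneous modes of [21]. The theory still has instantaneous interactions, and our classical estimates say nothing about a quantum strong coupling scale.

Three limitations remain.

- **The flat diagonal tetrad.** Theorem 2 gives neither uniqueness nor a tetrad on the whole torus, and the allowed amplitude shrinks with $q$. At $q=0$, the linearized triad equation forces $\delta R=0$, whereas (3.4) ties $\delta R$ to the matter perturbation. Our solutions are therefore not power series about the tetrad of [5], and its stability is not settled here. Likewise, we have not shown that the neighborhood in Theorem 1 is uniform as the curvature tends to zero.
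- **The simply connected sphere.** On $S^3$, the operator $-\Delta-3$ has a kernel. There our result covers perturbations invariant under a nontrivial $\Gamma$, such as the antipodal map.
- **Light fields.** For $0<m^2\le2H_*^2$, the matter density need not decay faster than the spatial curvature, and the lapse equation needs a different treatment.
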